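\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[hmargin=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wtG}{\widetilde{\mathbf{G}}}
\newcommand{\CXY}{\mathbf{C}_{XY}}
\newcommand{\CX}{\mathbf{C}_{X}}
\newcommand{\CY}{\mathbf{C}_{Y}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Tr}{\operatorname{Tr}}
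\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\title[The oracle formula for cross-covariance matrices]{A short proof of the oracle formula for cross-covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benaych-Georges, Bouchaud and Potters that estimates the oracle function used to clean the singular values of an $n\times p$ cross-covariance matrix built from $T$ observations. Their formula is one entry of a relation between two $2\times2$ matrices, and this relation comes from a single Gaussian integration by parts. The error term improves from $T^{-1}|\Im z|^{-5}$ to $T^{-1}|\Im z|^{-4}$. It is sub-Gaussian, as originally stated, when $n/T\le1-\varepsilon$. For all $n$ and $p$, it is sub-Gaussian outside an event of probability at most $2e^{-cT^2}$. An example shows that the original statement is false without some such restriction.
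\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Suppose that a centered Gaussian pair $(X,Y)\in\R^n\times\R^p$ is observed $T$ times, with $n$ and $p$ comparable to $T$. The empirical cross-covariance matrix
$$\CXY=\frac1T\sum_{t=1}^TX(t)Y(t)'=\sum_ks_k\bu_k\bv_k'$$
is then a noisy estimator of $\cC=\E XY'$. If one keeps its singular vectors $\bu_k,\bv_k$, the best substitute for the singular value $s_k$, in Frobenius norm, is the unknown number $\bu_k'\cC\bv_k$. These numbers are encoded in the \emph{oracle function}
$$L(z)=\frac1T\sum_k\frac{s_k\,\bu_k'\cC\bv_k}{z^2-s_k^2}.$$
The main theorem of Benaych-Georges, Bouchaud and Potters \cite[Th.~2.3]{BBP}\footnote{Statements and numbering are quoted from the arXiv version of \cite{BBP}.} approximates $L$ by a function of the data alone. It is the basis of their cleaning algorithm, which serves as a benchmark in recent work such as \cite{MBM}.

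For covariance matrices, the corresponding formula is due to Ledoit and P\'ech\'e \cite{LP}. It has a local version \cite{LR}, and a short proof by Benaych-Georges \cite{BG}, in which the Stein formula gives a scalar relation of the form $(1-L)(1+H)\approx1$.

For cross-covariance matrices, the only proof we know is the original one. There the scalar relation does not close, and two more unknown traces appear. Three equations are derived by three separate expansions in coordinates, which take several pages. Concentration estimates are sketched for seven random variables, and the extra unknowns are then eliminated.

\subsection{Contents of the paper}

\subsubsection{Purpose}
Our aim is a proof that is both short and complete. Each observation adds a term of rank two to the symmetric dilation of $\CXY$, so it is natural to arrange the traces in $2\times2$ matrices. The three equations then become one, which has the same form as the Ledoit-P\'ech\'e relation, and the elimination becomes the inversion of a $2\times2$ matrix.

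One point of the statement has to be corrected. In \cite{BBP}, the error is said to be sub-Gaussian, uniformly in all the parameters. This is false in the far tail, even for white noise (Proposition \ref{prop:example}). We prove the original statement for $n/T\le1-\varepsilon$, and for all $n,p$ we prove it outside an event of probability at most $2e^{-cT^2}$.

\subsubsection{Main contributions}
\begin{itemize}
\item The three expansions of \cite{BBP} are replaced by one application of the product rule (Section \ref{sec:mean}).
\item Concentration is applied to a single $2\times2$ matrix, through a trace norm inequality that requires no derivative (Section \ref{sec:conc}).
\item The denominators, for which no lower bound is given in \cite{BBP}, are controlled for every sample by a deterministic argument (Section \ref{sec:inverse}).
\item The resulting error term is better by one power of $|\Im z|$ (Theorem \ref{th:main}).
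\end{itemize}

The general plan, Stein formula plus concentration, is that of \cite{BBP,BG}, and the dilation already appears in \cite{BBP}. Writing one matrix-valued equation for partial traces of a resolvent, and using imaginary parts to invert them, are ideas we take from Haagerup and Thorbj\o rnsen \cite{HT}. The use of medians and distances to sets is classical \cite[Ch.~1]{Ledoux}. Tails of the same shape as ours were obtained for traces of polynomials by Meckes and Szarek \cite{MS}. The proof relies only on the standard facts stated in the Appendix, and on no result of \cite{BBP}.

\subsection{Notations}
We write $Q'$ for the transpose of a matrix $Q$ and $Q^*$ for its adjoint. Its operator, Frobenius and trace norms are $\|Q\|$, $\|Q\|_\Fr$ and $\|Q\|_1$. The Euclidean norm of a vector $v$ is $|v|$.

We fix $z\in\C\setminus\R$ and set $\eta:=|\Im z|$. As in \cite{BBP}, the quantities $n/T$, $p/T$, $|z|$ and $\|\Sigma\|$, for $\Sigma$ the covariance matrix of $(X,Y)$, are at most a constant $\fM$. In particular $\eta\le\fM$. The letters $C,c$ denote positive constants that depend only on $\fM$ and may change from line to line. For a random variable $Z$ and a number $\delta>0$, the notation $Z=O(\delta)$ has the sub-Gaussian meaning of \cite{BBP}:
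$$\E\exp\big(|Z|^2/(C\delta)^2\big)\le2.$$

\section{Main results}

\subsection{Model}
Let $n\le p$, and let $(X(t),Y(t))$, $t=1,\dots,T$, be independent centered Gaussian vectors of $\R^n\times\R^p$ with the same, possibly singular, covariance matrix
$$\Sigma=\begin{pmatrix}\cA&\cC\\ \cC'&\cB\end{pmatrix}.$$
Let $\bX$ and $\bY$ be the matrices with columns $X(t)$ and $Y(t)$, and set
\begin{gather*}
\CXY:=\frac1T\bX\bY',\qquad \CX:=\frac1T\bX\bX',\qquad \CY:=\frac1T\bY\bY',\\
\bG:=(z^2-\CXY\CXY')^{-1},\qquad \wtG:=(z^2-\CXY'\CXY)^{-1}.
\end{gather*}
The singular values of $\CXY$ are $s_1\ge\dots\ge s_n\ge0$. The oracle function is
$$L:=\frac1T\Tr\bG\CXY\cC'.$$

\subsection{Estimation of the oracle function}
The estimator $\hL$ of \cite{BBP} is defined from the observable quantities
$$H:=\frac1T\Tr\bG\CXY\CXY',\qquad A:=\frac1T\Tr\bG\CX,\qquad B:=\frac1T\Tr\wtG\CY$$
by
$$\Theta:=\frac{z^2AB}{1+H},\qquad \hL:=\frac{H-\Theta}{1+H-\Theta}.$$

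\begin{Th}[Oracle function estimation]\label{th:main}
The denominators $1+H$ and $1+H-\Theta$ never vanish, and the following hold.
\begin{enumerate}
\item[(i)] There is an event $\mathcal E$ with $\p(\mathcal E)\ge1-2e^{-cT^2}$ such that
$$(L-\hL)\,\mathbf 1_{\mathcal E}=O\Big(\frac1{T\eta^4}\Big).$$
\item[(ii)] For every $x>0$,
$$\p\Big(|L-\hL|\ge\frac{x}{T\eta^4}\Big)\le2\exp\big(-c\min(x^2,Tx)\big).$$
\item[(iii)] If $n/T\le1-\varepsilon$ for some $\varepsilon>0$, then
$$L=\hL+O\Big(\frac1{\varepsilon\,T\eta^4}\Big).$$
\end{enumerate}
\end{Th}

Since $\eta\le\fM$, each statement remains true with $\eta^5$ in place of $\eta^4$.

\subsection{Comparison with the original statement}
Theorem 2.3 of \cite{BBP} asserts that $L=\hL+O(T^{-1}\eta^{-5})$, with no exceptional event and no condition on $n/T$ other than $n/T\le\fM$. Part (iii) gives this for $n/T\le1-\varepsilon$ with $\varepsilon$ fixed, which covers all the simulations of \cite{BBP}. It cannot be proved in general, because of the following example.

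\begin{propo}\label{prop:example}
Let $T\ge12$, $n=p=T-1$, $\Sigma=I_{n+p}$ and $z=\ii$. Then
$$\p\big(|L-\hL|\ge T/4\big)\ge e^{-19T^3}.$$
Hence, for every fixed $C$, we have $\E\exp\big(|T(L-\hL)|^2/C^2\big)\to\infty$ as $T\to\infty$.
\end{propo}

\begin{rmk}
The example also shows that the exponent $Tx$ in (ii) is attained, up to a constant, at $x=T^2/4$. It involves only extremely unlikely samples and has no bearing on the algorithm of \cite{BBP}. The concentration argument of \cite{BBP} treats the traces as globally Lipschitz functions of the sample, which is not the case: for $\bY=0$, one has $A=\|\bX\|_\Fr^2/(Tz)^2$.
\end{rmk}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}
Set $m:=n+p$ and
$$J:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U_t:=\frac1{\sqrt T}\begin{pmatrix}X(t)&0\\0&Y(t)\end{pmatrix}\in\R^{m\times2}.$$
The dilation of $\CXY$ and its resolvent are
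$$\bF:=\sum_{t=1}^TU_tJU_t'=\begin{pmatrix}0&\CXY\\ \CXY'&0\end{pmatrix},\qquad
\bR:=(z-\bF)^{-1}=\begin{pmatrix}z\bG&\bG\CXY\\ \CXY'\bG&z\wtG\end{pmatrix}.$$
Let $V$ be a copy of $U_1$ independent of the sample, and let $\E_V$ denote the expectation over $V$ alone. We shall compare the in-sample and out-of-sample averages
\begin{equation}\label{eq:MN}
M:=\frac1T\sum_{t=1}^TU_t'\bR U_t=\begin{pmatrix}zA&H\\H&zB\end{pmatrix},\qquad
N:=\E_V\,V'\bR V=\begin{pmatrix}z\widetilde A&L\\L&z\widetilde B\end{pmatrix},
\end{equation}
where $\widetilde A:=\frac1T\Tr\bG\cA$ and $\widetilde B:=\frac1T\Tr\wtG\cB$. Define
$$S:=J+M,\qquad D:=M-N-NJM.$$
Since $J^2=I_2$,
\begin{equation}\label{eq:key}
(I_2-NJ)\,S=J+D.
\end{equation}

The three propositions below, proved in Sections \ref{sec:mean} to \ref{sec:inverse}, say that $D$ is small and that $S$ can be inverted. We use the notation
$$\tau:=\frac1T\sum_{t=1}^T\|U_t\|_\Fr^2,\qquad \varphi(d):=\frac dT+\frac{d^2}{T^2}.$$

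\begin{propo}[Mean]\label{prop:mean}
We have $\|\E D\|\le C/(T\eta^2)$.
\end{propo}

\begin{propo}[Concentration]\label{prop:conc}
There is a random variable $\xi\ge1$ with $\xi=O(1)$ such that
$$\|D-\E D\|\le C\varphi(\xi)/\eta^3\qquad\text{and}\qquad\tau\le C(1+\varphi(\xi)).$$
\end{propo}

\begin{propo}[Denominators]\label{prop:inverse}
For every sample:
\begin{enumerate}
\item[(a)] $1+H\ne0$, the matrix $S$ is invertible, and $\|S^{-1}\|\le2+\tau/\eta$;
\item[(b)] $|1+H-\Theta|\ge\frac12(1-n/T)(\eta/|z|)^3$.
\end{enumerate}
\end{propo}

Part (b) is needed only for (iii).

By \eqref{eq:MN}, $\det S=-(1+H)(1+H-\Theta)$. So $1+H-\Theta\ne0$, and
$$(JS^{-1})_{11}=(S^{-1})_{21}=\frac1{1+H-\Theta}=1-\hL.$$
On the other hand, $(I_2-NJ)_{11}=1-L$. Multiplying \eqref{eq:key} on the right by $S^{-1}$ and taking the $(1,1)$ entry gives the exact formula
\begin{equation}\label{eq:exact}
\hL-L=(DS^{-1})_{11}.
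\end{equation}

Let $\mathcal E:=\{\xi\le T\}$, so that $\p(\mathcal E)\ge1-2e^{-cT^2}$. On $\mathcal E$ we have $\varphi(\xi)\le2\xi/T\le2$. The three propositions then give $\|D\|\le C\xi/(T\eta^3)$ and $\|S^{-1}\|\le C/\eta$. By \eqref{eq:exact},
\begin{equation}\label{eq:on}
|L-\hL|\le\frac{C\xi}{T\eta^4}\qquad\text{on }\mathcal E.
\end{equation}
This proves (i).

Outside $\mathcal E$, it is enough to bound $L$ and $\hL$ separately. We always have $|L|\le\|N\|\le\E\|V\|_\Fr^2/\eta\le C/\eta$, hence
\begin{equation}\label{eq:off}
|L-\hL|\le C/\eta+|1+H-\Theta|^{-1}.
\end{equation}
For $\xi>T$, the last term is at most $\|S^{-1}\|\le C\xi^2/(T^2\eta)$. Together with \eqref{eq:on}, this shows that $T\eta^4|L-\hL|\le C\max(\xi,\xi^2/T)$ for every sample. Thus $T\eta^4|L-\hL|\ge x$ implies $\xi^2\ge c\min(x^2,Tx)$, which proves (ii).

Finally, suppose that $n/T\le1-\varepsilon$. By Proposition \ref{prop:inverse}(b), the right-hand side of \eqref{eq:off} is at most $C/(\varepsilon\eta^3)$. For $\xi>T$, this is at most $C\xi/(\varepsilon T\eta^4)$. Together with \eqref{eq:on}, this proves (iii). \qed

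\subsection{Proof of Proposition \ref{prop:mean}}\label{sec:mean}
Fix $t$ and regard $\bR$ as a function of $U_t$. Its derivative in the direction $V$ is
$$\partial_V\bR=\bR\,(VJU_t'+U_tJV')\,\bR.$$
Since $\|\bR\|\le1/\eta$, the function $\bR U_t$ and its derivatives grow at most polynomially. The Stein formula (Proposition \ref{prop:stein}), applied entrywise and conditionally on the other observations, gives
$$\E\,U_t'\bR U_t=\E\,V'\partial_V(\bR U_t)
=\E\big[V'\bR V+(V'\bR V)J(U_t'\bR U_t)+(V'\bR U_t)J(V'\bR U_t)\big].$$
Integrate over $V$ and average over $t$. The left-hand side becomes $\E M$, and the first two terms on the right become $\E N$ and $\E NJM$. Since the observations are exchangeable, what remains is
$$\E D=\E\,(V'\bR U_1)J(V'\bR U_1).$$
Each of the two columns of $V$ has a covariance matrix of norm at most $\|\Sigma\|/T$. Therefore
$$\|\E D\|\le\E\|V'\bR U_1\|_\Fr^2\le\frac{2\|\Sigma\|}T\,\E\|\bR U_1\|_\Fr^2\le\frac{2\|\Sigma\|}{T\eta^2}\cdot\frac{\Tr\Sigma}T\le\frac C{T\eta^2}.$$
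This is the required bound. \qed

\subsection{Proof of Proposition \ref{prop:conc}}\label{sec:conc}
Realize the sample as $\bZ:=\binom{\bX}{\bY}=\Sigma^{1/2}\Gamma$, where $\Gamma\in\R^{m\times T}$ has independent standard Gaussian entries. Set $\bW:=\bZ\bZ'/T$, and let $P_1,P_2$ be the projections of $\R^m$ onto the first $n$ and the last $p$ coordinates. Then $\tau=\frac1T\Tr\bW$ and
\begin{equation}\label{eq:traces}
\bF=P_1\bW P_2+P_2\bW P_1,\qquad M_{ij}=\frac1T\Tr P_i\bR P_j\bW,\qquad N_{ij}=\frac1T\Tr P_i\bR P_j\Sigma.
\end{equation}
Let $\Omega$ be the set of $m\times T$ matrices with operator norm at most $2(\sqrt m+\sqrt T)$. By \eqref{eq:gordon} and Markov's inequality, $\p(\Gamma\in\Omega)\ge1/2$.

\subsubsection{Comparison with a point of $\Omega$}
Let $\Gamma_0\in\Omega$, let $\Gamma$ be arbitrary, and set $\Delta:=\Gamma-\Gamma_0$ and $d:=\|\Delta\|_\Fr$. An index $0$ marks the quantities built from $\Gamma_0$. We have $\|\Gamma_0\|_\Fr\le CT$ and $\|\bW_0\|\le C$, so $\tau_0\le C$.

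From $\Gamma\Gamma'-\Gamma_0\Gamma_0'=\Delta\Gamma_0'+\Gamma_0\Delta'+\Delta\Delta'$ and \eqref{eq:holder}, we get
\begin{equation}\label{eq:W}
\frac1T\|\bW-\bW_0\|_1\le\frac{\|\Sigma\|}{T^2}\big(2\|\Gamma_0\|_\Fr\,d+d^2\big)\le C\varphi(d).
\end{equation}
The resolvent identity then gives $\frac1T\|\bR-\bR_0\|_1\le C\varphi(d)/\eta^2$. By \eqref{eq:traces},
\begin{align*}
|(M-M_0)_{ij}|&\le\frac1T\big(\|\bR\|\,\|\bW-\bW_0\|_1+\|\bR-\bR_0\|_1\|\bW_0\|\big)\le C\varphi(d)/\eta^2,\\
|(N-N_0)_{ij}|&\le\frac1T\|\bR-\bR_0\|_1\|\Sigma\|\le C\varphi(d)/\eta^2.
\end{align*}
Now $D-D_0=(I_2-NJ)(M-M_0)-(N-N_0)(I_2+JM_0)$, with $\|N\|\le C/\eta$ and $\|M_0\|\le\tau_0/\eta\le C/\eta$. Using \eqref{eq:W} again for $\tau$, we obtain
\begin{equation}\label{eq:compare}
\|D-D_0\|\le C\varphi(d)/\eta^3\qquad\text{and}\qquad\tau\le C(1+\varphi(d)).
\end{equation}

\subsubsection{Conclusion}
Let $f=f(\Gamma)$ be the real or imaginary part of an entry of $D$, and let $\mu$ be a median of $f$ conditionally on $\Gamma\in\Omega$. The compact sets $\Omega_-:=\Omega\cap\{f\le\mu\}$ and $\Omega_+:=\Omega\cap\{f\ge\mu\}$ have Gaussian measure at least $1/4$. By Corollary \ref{cor:dist},
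$$\xi_f:=\max\big(\dist(\Gamma,\Omega_-),\dist(\Gamma,\Omega_+)\big)=O(1),$$
where distances are taken in Frobenius norm.

Apply \eqref{eq:compare} with $\Gamma_0$ a point of $\Omega_-$ nearest to $\Gamma$, and then with a nearest point of $\Omega_+$. This bounds $f-\mu$ from above and from below:
$$|f-\mu|\le C\varphi(\xi_f)/\eta^3.$$
Taking expectations, $|\E f-\mu|\le C/(T\eta^3)$. It also follows from \eqref{eq:compare} that $\tau\le C(1+\varphi(\xi_f))$. The proposition therefore holds with $\xi:=1+\sum_f\xi_f$, where the sum runs over the eight choices of $f$. \qed

\subsection{Proof of Proposition \ref{prop:inverse}}\label{sec:inverse}

\subsubsection{Proof of {\rm(a)}}
Let $r\le\min(n,T)$ be the rank of $\CXY$. Then
$$\frac{1+H}z=\frac{1-r/T}z+\frac1{2T}\sum_{k=1}^r\Big(\frac1{z-s_k}+\frac1{z+s_k}\Big)$$
is a convex combination of numbers whose imaginary parts all have the sign of $-\Im z$. Hence $1+H\ne0$. Keeping only the imaginary part of the first term, we also get
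\begin{equation}\label{eq:1+H}
|1+H|\ge(1-n/T)\,\eta/|z|.
\end{equation}

For $v\in\C^2$, define $\rho(v)\ge0$ by $\rho(v)^2:=\frac1T\sum_t|\bR U_tv|^2$. Since $v^*Jv$ is real, \eqref{eq:resolvent} gives
\begin{equation}\label{eq:ward}
\eta\,\rho(v)^2=|\Im(v^*Sv)|\le|v|\,|Sv|.
\end{equation}
By the Cauchy-Schwarz inequality, $|Mv|\le\sqrt\tau\,\rho(v)$. Therefore
$$|v|=|Jv|\le|Sv|+|Mv|\le|Sv|+\sqrt{\frac\tau\eta\,|v|\,|Sv|}\le|Sv|+\frac12|v|+\frac\tau{2\eta}|Sv|.$$
So $|v|\le(2+\tau/\eta)|Sv|$ for all $v$, which proves (a).

\subsubsection{Proof of {\rm(b)}}
Set $\sigma:=\eta/|z|\le1$. For every real $s$,
$$|z-s|^2\le2(|z|^2+s^2)\qquad\text{and}\qquad|z^2-s^2|\ge|z|\,|\Im(z-s^2/z)|=\sigma(|z|^2+s^2).$$
The first inequality gives $\bR^*\bR\ge\frac12(|z|^2+\bF^2)^{-1}$, and this last matrix is block diagonal. We keep its first block, and then use the second inequality in an eigenbasis of $\CXY\CXY'$:
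\begin{equation}\label{eq:rho}
\rho(v)^2\ge\frac{|v_1|^2}{2T}\Tr\big[(|z|^2+\CXY\CXY')^{-1}\CX\big]\ge\frac\sigma2\,|v_1|^2|A|.
\end{equation}
Choose $v=(1+H,\,-zA)'$, so that $Sv=(0,\,(1+H)(1+H-\Theta))'$. By \eqref{eq:ward} and \eqref{eq:rho},
$$|z|\,|A|\,|1+H|\,|1+H-\Theta|=|v^*Sv|\ge\frac{\eta\sigma}2\,|1+H|^2|A|.$$
If $A\ne0$, this yields $|1+H-\Theta|\ge\frac12\sigma^2|1+H|$. The same is true if $A=0$, since then $\Theta=0$. We conclude by \eqref{eq:1+H}. \qed

\begin{rmk}
Multiply \eqref{eq:key} on the left by the adjugate of $I_2-NJ$, and take the $(1,2)$ entry. Since $\|N\|\le C/\eta$, this gives
$$\big|(1+H)\big((1-L)^2-z^2\widetilde A\widetilde B\big)-(1-L)\big|\le C\|D\|/\eta\le C\varphi(\xi)/\eta^4.$$
When $\cA=I_n$ and $\cB=I_p$, the traces $\widetilde A$ and $\widetilde B$ are observable, and this is the quadratic equation behind the variant \cite[Th.~2.5]{BBP}. We do not address the choice of its root.
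\end{rmk}

\subsection{Proof of Proposition \ref{prop:example}}
Here $\cC=0$, so $L=0$. Let $E:=[\,I_n\ \ 0\,]\in\R^{n\times T}$, and consider the event that all the entries of $\bX-4TE$ and $\bY-4TE$ lie in $[-1,1]$. Each of the $2n$ diagonal entries satisfies its constraint with probability at least $e^{-9T^2}$. Each of the other entries, of which there are at most $2T^2$, does so with probability at least $1/2$. The event therefore has probability at least $e^{-19T^3}$.

On this event, $\bX-4TE$ and $\bY-4TE$ have norm at most $T$. Hence
$$\|\CX\|\le25T,\qquad\|\CY\|\le25T,\qquad\|\CXY-16TI_n\|\le9T,$$
and all the $s_k$ are at least $7T$. Since $z^2=-1$ and $n=p=T-1$, we deduce that
$$-\frac1T\le A,B\le0\qquad\text{and}\qquad1+H=\frac1T\Big(1+\sum_{k=1}^n\frac1{1+s_k^2}\Big)\in\Big[\frac1T,\frac2T\Big].$$
Thus $0<1+H-\Theta=1+H+AB/(1+H)\le3/T$, and $\hL\le1-T/3\le-T/4$. This is the first assertion. The expectation in the second one is then at least $\exp\big(T^4/(16C^2)-19T^3\big)$. \qed

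\section{Appendix}

\subsection{Linear algebra}
For complex matrices of compatible sizes,
\begin{equation}\label{eq:holder}
|\Tr Q|\le\|Q\|_1,\qquad\|Q_1Q_2Q_3\|_1\le\|Q_1\|\,\|Q_2\|_1\|Q_3\|,\qquad\|Q_1Q_2\|_1\le\|Q_1\|_\Fr\|Q_2\|_\Fr.
\end{equation}
If $\bF,\bF_0$ are real symmetric matrices with resolvents $\bR,\bR_0$ at $z$, and $w$ is a complex vector, then
\begin{equation}\label{eq:resolvent}
\|\bR\|\le1/\eta,\qquad\bR-\bR_0=\bR(\bF-\bF_0)\bR_0,\qquad\Im(w^*\bR w)=-(\Im z)\,|\bR w|^2.
\end{equation}

\subsection{Stein formula with an independent copy}
\begin{propo}\label{prop:stein}
Let $U,V$ be independent centered Gaussian vectors of $\R^k$ with the same law. Let $\ell$ be a linear form, and let $f:\R^k\to\C$ be a $C^1$ function whose gradient grows at most polynomially. Then
$$\E\,\ell(U)f(U)=\E\,\ell(V)\,\partial_Vf(U),$$
where $\partial_Vf:=\sum_jV_j\,\partial_jf$.
\end{propo}
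This is the usual formula $\E\,U_if(U)=\sum_j\E[U_iU_j]\,\E\,\partial_jf(U)$ (see \cite[Sec.~7.2]{Vershynin}), with $\E[U_iU_j]$ written as $\E[V_iV_j]$.

\subsection{Gaussian concentration}
An $m\times T$ matrix $\Gamma$ with independent standard Gaussian entries satisfies \cite[Th.~7.3.1]{Vershynin}
\begin{equation}\label{eq:gordon}
\E\|\Gamma\|\le\sqrt m+\sqrt T.
\end{equation}

\begin{propo}[{\cite[Th.~5.6]{BLM}}]\label{prop:lip}
If $f$ is real-valued and $1$-Lipschitz for the Frobenius norm, then $\p(|f(\Gamma)-\E f(\Gamma)|\ge x)\le2e^{-x^2/2}$ for all $x\ge0$.
\end{propo}

\begin{cor}\label{cor:dist}
If $\Omega$ is a closed set with $\p(\Gamma\in\Omega)\ge1/4$, then $\dist(\Gamma,\Omega)=O(1)$, with a universal constant.
\end{cor}

\begin{proof}
The function $f=\dist(\cdot,\Omega)$ is $1$-Lipschitz and vanishes with probability at least $1/4$. Proposition \ref{prop:lip} with $x=\E f(\Gamma)$ gives $\E f(\Gamma)\le\sqrt{2\log8}$. The same proposition shows that $f(\Gamma)-\E f(\Gamma)=O(1)$.
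\end{proof}

\end{document}
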